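\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}
\usepackage{hyperref}

\newcommand{\kat}[1]{\text{\textbf{\textsl{#1}}}}
\newcommand{\PrSh}{\kat{PrSh}}
\newcommand{\Seg}{\kat{Seg}}
\newcommand{\Decomp}{\kat{Decomp}}
\newcommand{\spaces}{\mathcal{S}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\DDelta}{\boldsymbol{\Delta}}
\newcommand{\Dinert}{\DDelta_{\mathrm{inert}}}
\newcommand{\Dinj}{\DDelta_{\mathrm{inj}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\el}{\operatorname{el}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{para}[lemma]{$\!\!$}
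\newenvironment{blanko}[1]{\begin{para}{\bfseries #1}}{\end{para}}

\title{Free higher Segal spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hackney and Kock proved that left Kan extension identifies presheaves on the inert maps with decomposition spaces CULF over $B\N$. We extend this theorem from $2$-Segal spaces to $2k$-Segal spaces for every $k$, and we determine all categories $\Dinert\subseteq\J\subseteq\DDelta$ for which such a theorem holds. They are the pullback-stable categories of injections whose images are unions of at most $k$ intervals. Maximal examples are generated by the first $a$ and the last $b$ coface maps, where $a+b=k+1$. The main step is a necessary and sufficient criterion, valid for an arbitrary functor $j$ into $\DDelta$, for $j_!$ to send all maps to maps satisfying a given higher Segal condition. Examples come from vincular permutation patterns.
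\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\subsection*{Background}

\noindent{\bf Free decomposition spaces.}
Let $j\colon\Dinert\to\DDelta$ be the inclusion of the subcategory generated by the outer coface maps. Hackney and Kock~\cite{HK} showed that the left Kan extension $j_!A$ of any presheaf $A$ is a decomposition space~\cite{GKT1}, or equivalently a $2$-Segal space~\cite{DK,FGKPW}. Their main theorem \cite[Theorem~3.2.1]{HK} is that $j_!$ induces an equivalence
\begin{equation}\label{eq:HK}
\PrSh(\Dinert)\simeq\Decomp_{/B\N},
\end{equation}
where the morphisms of $\Decomp$ are the CULF maps. They also showed that the CULF map to $B\N$ is unique, so that $j_!$ is fully faithful as a functor to $\Decomp$.

The equivalence was deduced from a description of all slices of $\Decomp$ through edgewise subdivision~\cite{HKculf}, which extends a theorem of Kock and Spivak~\cite{KS}. More recently, Hackney, Kock and Steinebrunner~\cite{HKS} have studied the construction over more general base categories. They factor it through the category of contractive maps, obtain further equivalences of slices, and prove a universal property of the decomposition space of quasisymmetric functions. These developments concern the $2$-Segal condition.

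\bigskip

\noindent{\bf Higher Segal spaces.}
The $2$-Segal condition belongs to the hierarchy of lower and upper $d$-Segal conditions of Dyckerhoff and Kapranov, defined by triangulations of cyclic polytopes~\cite{DK,Pog}. Poguntke~\cite{Pog} found examples in algebraic $K$-theory, and Walde~\cite{Walde} expressed the conditions in terms of cartesian cubes. Hackney and Lynd~\cite{HL} used the cubical form to study partial groups, where the place in the hierarchy is governed by a Helly number of a closure space.

The simplicial space $j_!A$ is an arbitrary colimit of simplices along inert maps, and yet it satisfies a limit condition. This raises two questions. Along which maps can simplices be glued freely so that the result is always $d$-Segal? And when is there an equivalence like \eqref{eq:HK}?

\subsection*{Contributions of the present paper}

Let $j\colon\J\to\DDelta$ be a functor from a small $\infty$-category. When $j$ takes values in injections, the \emph{flats} of $j$ form the smallest collection of subsets of the ordinals $j(u)$ that contains each $j(u)$ and is closed under intersections, and under images and preimages along the maps $j(f)$. A subset of an ordinal can be read as a word in $0$ and $1$. The lower and upper $d$-Segal conditions are indexed by the two alternating words $t$ of length $d+2$ (see \ref{segal}), and they make sense for maps as well as for objects. The maps satisfying the condition for $t=101$ are the CULF maps.

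\bigskip

{\bf Theorem~\ref{thm:criterion}.}
{\em The functor $j_!$ sends every map to a $t$-Segal map if and only if $j$ takes values in injections and no flat contains $t$ as a subsequence.}

\bigskip

Now let $j$ be the inclusion of a subcategory $\Dinert\subseteq\J\subseteq\DDelta$. Say that $\J$ has \emph{width} at most $k$ if it consists of injections and each flat is a union of at most $k$ intervals.

\bigskip

{\bf Theorem.} (Cf.~Theorem~\ref{thm:width}.)
{\em All the simplicial spaces $j_!A$ are $2k$-Segal if and only if $\J$ has width at most $k$.}

\bigskip

We call $\J$ \emph{stable} if it consists of injections and is closed under nonempty pullbacks along injections. In this case the nonempty flats are just the images of the maps in $\J$. A stable $\J$ determines a class of \emph{$\J$-CULF maps} between arbitrary simplicial spaces (\ref{Jculf}), and $B_\J:=j_!(1)$ is an explicit simplicial set. Write $\Seg_{2k}^{\J}$ for the $\infty$-category of $2k$-Segal spaces and $\J$-CULF maps.

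\bigskip

{\bf Theorem~\ref{thm:main}.}
{\em If $\J$ is stable of width at most $k$, then $j_!$ induces an equivalence
\[
\PrSh(\J)\simeq(\Seg^{\J}_{2k})_{/B_\J}.
\]
For no other $\Dinert\subseteq\J\subseteq\DDelta$ does $j_!$ induce such an equivalence, whichever class of maps is used, provided the class contains the equivalences and is closed under composition and under pullback along monomorphisms.}

\bigskip

{\bf Corollary~\ref{cor:ff}.}
{\em If $\J$ is stable of width at most $k$, then $j_!\colon\PrSh(\J)\to\Seg_{2k}^\J$ is fully faithful.}

\bigskip

For $k=1$ the only possibility is $\J=\Dinert$, and one recovers \eqref{eq:HK}. For general $k$ there is the following family.

\bigskip

{\bf Proposition.} (Cf.~Proposition~\ref{prop:ab} and Corollary~\ref{cor:dichotomy}.)
{\em The category $\DDelta_{a,b}$ generated by the first $a$ and the last $b$ coface maps is stable of width $k=a+b-1$. It is maximal among all subcategories of $\DDelta$ that generate only $2k$-Segal spaces. Every stable category other than $\Dinj$ lies in some $\DDelta_{a,b}$.}

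\bigskip

For stable $\J$ we also give exact combinatorial criteria for the odd conditions (Theorem~\ref{thm:width} and Proposition~\ref{prop:odd}). The bound $2k$ in terms of the width is attained already by presheaves of sets (\ref{sets}).

The substance of the paper is in the statements about Segal conditions. The identification of presheaves with objects of a slice (Proposition~\ref{prop:slice}) is a formal argument of a known kind. It adapts the adjunction in \cite[Lemma~2.1.2]{HK}. Related results are the description of split simplicial spaces in \cite[\S5]{GKT2}, and the description by Barkan, Haugseng and Steinebrunner~\cite{BHS} of the image of an envelope functor in terms of equifibered maps. The proof of full faithfulness extends the length argument of \cite[\S3.3]{HK}.

\section{Preliminaries}

Presheaves take values in the $\infty$-category $\spaces$ of spaces, and $y$ denotes the Yoneda embedding. Limits, colimits and fibers are homotopical.

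\subsection{Subsets and simplicial maps}

\begin{blanko}{Words.}
We regard every finite nonempty linear order as an object of $\DDelta$. The subcategory of injections is $\Dinj$; an injection is determined by its image. The \emph{word} of a subset $F\subseteq V$ lists the elements of $V$ in order, with $1$ for elements of $F$ and $0$ for the others. We say that $F\subseteq V$ \emph{contains} a word $t$ if $t$ is a subsequence, not necessarily consecutive, of its word. The \emph{runs} of $F$ are its maximal nonempty intervals. Thus $F$ has more than $k$ runs if and only if it contains $1(01)^k$.

The \emph{inert} maps are the injections whose image has one run. The \emph{active} maps are those preserving the first and the last element. We write $U+i$ and $U-i$ for $U\cup\{i\}$ and $U\setminus\{i\}$.
\end{blanko}

\begin{blanko}{Conservative and CULF maps.}\label{cons}
For a simplicial map $p\colon Y\to X$ and $x\in X_n$, let $Y_x$ be the fiber of $Y_n\to X_n$ over $x$. Each $\theta\colon[m]\to[n]$ induces maps $Y_x\to Y_{\theta^*x}$, and $p$ is \emph{cartesian on $\theta$} if these are all equivalences. The map $p$ is \emph{conservative} if it is cartesian on surjections, and \emph{CULF} if it is cartesian on active maps.

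A simplex is \emph{degenerate} if its component meets the image of a degeneracy map. If $p$ is conservative, a simplex of $Y$ is degenerate exactly when its image is. Monomorphisms are conservative, since every surjection in $\DDelta$ has a section.
\end{blanko}

\subsection{Higher Segal conditions}

\begin{blanko}{Patterns.}\label{segal}
A \emph{pattern} is an alternating word $t$ in $0$ and $1$ of length at least $3$. For a pair $(V,I)$ with $V\in\DDelta$ and $I\subseteq V$, we always write $W=V\setminus I$. The pair has \emph{type $t$} if $W\subseteq V$ contains $t$ and $|I|$ is the number of zeros of $t$. In that case no two elements of $I$ are adjacent in $V$.

A simplicial space $X$ is \emph{$t$-Segal} if, for every pair of type $t$, the cube $R\mapsto X_{W\cup R}$, indexed by the subsets $R\subseteq I$, is cartesian. This means that the \emph{Segal map}
\[
X_V\longrightarrow M_IX:=\lim_{R\subsetneq I}X_{W\cup R}
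\]
is an equivalence. These are the usual higher Segal conditions in cubical form (see \cite{Walde} and \cite[\S3]{HL}), according to the following table.
\begin{center}
\begin{tabular}{llll}
condition & $t$ & $|I|$ & ends of $V$\\ \hline
lower $(2k-1)$-Segal & $0(10)^k$ & $k+1$ & no restriction\\
upper $(2k-1)$-Segal & $1(01)^k$ & $k$ & $\min V,\max V\notin I$\\
lower $2k$-Segal & $(10)^{k+1}$ & $k+1$ & $\min V\notin I$\\
upper $2k$-Segal & $(01)^{k+1}$ & $k+1$ & $\max V\notin I$
\end{tabular}
\end{center}
A \emph{$2k$-Segal space} is one that is both lower and upper $2k$-Segal.
\end{blanko}

\begin{blanko}{Relative conditions.}\label{relative}
A map $Y\to X$ is \emph{$t$-Segal} if the cube of fibers $R\mapsto Y_{x|W\cup R}$ is cartesian for every pair of type $t$ and every $x\in X_V$. Equivalently, the square formed by the two Segal maps is a pullback. So if $X$ is $t$-Segal, then $Y\to X$ is $t$-Segal if and only if $Y$ is.

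A $101$-Segal map is one that is cartesian on inner cofaces, and this is the same as being CULF. Indeed, for $n\geq1$ every codegeneracy $[n+1]\to[n]$ has an inner coface as a section, and $[1]\to[0]$ is a retract of $s^0\colon[2]\to[1]$.
\end{blanko}

\begin{blanko}{Cubes.}\label{cubes}
Fix a direction in a cube of spaces, and view the cube as a map between two opposite faces. It is cartesian if and only if the cube of fibers over each point of the initial vertex of the target face is cartesian. Hence it is cartesian in each of the following cases:
\begin{enumerate}
\item[(a)] all edges in the given direction are equivalences;
\item[(b)] the dimension is at least $2$, and all squares containing the given direction are pullbacks.
\end{enumerate}
\end{blanko}

\section{Free higher Segal spaces}

Let $j\colon\J\to\DDelta$ be a functor from a small $\infty$-category. The left Kan extension $j_!\colon\PrSh(\J)\to\PrSh(\DDelta)$ preserves colimits and takes $y(u)$ to $\Delta^{j(u)}$. Therefore
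\begin{equation}\label{eq:colim}
(j_!A)_U\simeq\colim_{(u,a)\in\el(A)}\Hom(U,j(u)),
\end{equation}
where $\el(A)\to\J$ is the right fibration of $A$. In particular, every point of $(j_!A)_U$ is \emph{represented} by some $(u,a)$ and some $\phi\colon U\to j(u)$.

\subsection{Flats}

In this subsection and the next, $j$ takes values in injections.

\begin{blanko}{Zigzags and flats.}
A \emph{zigzag} $z$ from $u$ is a sequence of objects $u=u_0,\dots,u_r$ of $\J$, with a morphism in one direction or the other between each two consecutive objects. We transport an element of $j(u)$ along $z$ by taking its image under each forward morphism and its preimage, if there is one, under each backward morphism. Let $D_z\subseteq j(u)$ be the set of elements that can be transported to the end. The zigzag of length zero gives $D_z=j(u)$.

A \emph{flat} of $j(u)$ is a finite intersection of sets $D_z$. The \emph{closure} $\cl S$ of $S\subseteq j(u)$ is the smallest flat containing $S$.
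\end{blanko}

\begin{lemma}\label{lem:closure}
For $f\colon u\to v$ in $\J$, images and preimages of flats under $j(f)$ are flats. Moreover $j(f)(\cl S)=\cl(j(f)S)$ for every $S\subseteq j(u)$.
\end{lemma}

\begin{proof}
The preimage of $D_z$ is $D_{z'}$, where $z'$ is $z$ preceded by $f$. The image of $D_z$ is $D_{z''}$, where $z''$ is $z$ preceded by $f$ traversed backwards. Preimages commute with intersections, and so do images under injections. This proves the first claim.

Now $j(f)(\cl S)$ is a flat containing $j(f)S$, and the preimage of $\cl(j(f)S)$ is a flat containing $S$. These give the two inclusions.
\end{proof}

Each $D_z$ is obtained from $j(u_r)$ by images and preimages, so the definition agrees with the one in the introduction.

\subsection{Redundant vertices}

Fix a pair $(V,I)$ whose type is some pattern, and let $X=j_!A$.

\begin{blanko}{Redundancy.}
Let $i\in I$ and $W+i\subseteq U\subseteq V$. Put
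\[
H^i_U(u)=\{\phi\colon U\to j(u)\mid\phi(i)\in\cl\phi(W)\}.
\]
By Lemma~\ref{lem:closure} and injectivity, both $H^i_U$ and its complement are subfunctors of $\Hom(U,j(-))$. Through \eqref{eq:colim}, the functor $H^i_U$ thus defines a union of components $X^i_U\subseteq X_U$. We say that $i$ is \emph{redundant} in the points of $X_U^i$.

Redundancy can be tested on any representative. It depends only on the restriction to $W+i$, and it is preserved and reflected by maps of the form $j_!(g)$.
\end{blanko}

\begin{lemma}\label{lem:square}
Let $A'\to A$ be a map of presheaves, and put $Y=j_!A'$. For $W+i\subseteq U'\subseteq U\subseteq V$, the following square is a pullback.
\[
\begin{tikzcd}
Y^i_U\ar[r]\ar[d]&X^i_{U'}\ar[d]\\
Y_{U-i}\ar[r]&X_{U'-i}
\end{tikzcd}
\]
\end{lemma}

\begin{proof}
Let $i^-$ and $i^+$ be the neighbors of $i$ in $V$. They lie in $W$. The fiber of the restriction map $H^i_U(u)\to\Hom(U-i,j(u))$ over $\psi$ is
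\[
G(\psi)=\{q\in\cl\psi(W)\mid\psi(i^-)\leq q\leq\psi(i^+)\},
\]
where an inequality is omitted if the neighbor does not exist. By Lemma~\ref{lem:closure}, each $j(f)$ maps $G(\psi)$ bijectively onto $G(j(f)\psi)$. So restriction is a cartesian natural transformation of functors on $\J$.

By descent in $\spaces$ \cite[\S6.1.3]{HTT}, each component of a cartesian natural transformation is a pullback of the induced map of colimits. Hence the fiber of $Y^i_U\to Y_{U-i}$ over the point represented by $\psi$ is $G(\psi)$. For the same reason, the fiber of $X^i_{U'}\to X_{U'-i}$ over the image of this point is $G(\psi|U'-i)$. These sets are equal, since $G(\psi)$ depends only on $\psi|W$, and the induced map between them is the identity.
\end{proof}

If $|I|\geq2$, a point of $M_IX$ has a component in each $X_{W+i}$. We call $i$ redundant in the point if it is redundant in that component.

\begin{lemma}\label{lem:filler}
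Suppose $|I|\geq2$. The Segal map $X_V\to M_IX$ has contractible fiber over every point in which some $i\in I$ is redundant.
\end{lemma}

\begin{proof}
In the cube $R\mapsto X_{W\cup R}$, replace each vertex with $i\in R$ by $X^i_{W\cup R}$. The new cube is cartesian, by Lemma~\ref{lem:square} with $A'=A$ and by \ref{cubes}(b). Its limit over $R\subsetneq I$ is the union of the components of $M_IX$ in which $i$ is redundant. Its initial vertex $X^i_V$ is the preimage of that union in $X_V$.
\end{proof}

\begin{lemma}\label{lem:exists}
Suppose that no flat contains the pattern $t$. Let $W\subseteq U\subseteq V$, and suppose that $W\subseteq U$ contains $t$. Then in every point of $X_U$ some $i\in U\cap I$ is redundant.
\end{lemma}

\begin{proof}
Represent the point by $\phi\colon U\to j(u)$, and put $F=\cl\phi(W)$. If no $i$ is redundant, then $\phi^{-1}F=W$. Choose elements of $U$ that spell $t$. Of two consecutive chosen elements exactly one is sent into $F$, so the monotone map $\phi$ is injective on the chosen elements. Thus the flat $F$ contains $t$, a contradiction.
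\end{proof}

\begin{prop}\label{prop:suff}
Suppose that $j$ takes values in injections and that no flat contains the pattern $t$.
\begin{enumerate}
\item[(1)] The functor $j_!$ sends every map to a $t$-Segal map.
\item[(2)] If $t^+$ is a pattern that has $t$ as a subsequence and has more zeros than $t$, then every $j_!A$ is $t^+$-Segal.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $Y\to X$ be $j_!$ of a map, let $(V,I)$ have type $t$, and let $x\in X_V$. By Lemma~\ref{lem:exists} some $i$ is redundant in $x$. By Lemma~\ref{lem:square} with $U'=U$, the map $Y_{x|U}\to Y_{x|U-i}$ is an equivalence whenever $W+i\subseteq U\subseteq V$. The cube of fibers is therefore cartesian by \ref{cubes}(a).

(2) Let $(V,I)$ have type $t^+$. Then $|I|\geq2$, and there is a proper subset $R\subsetneq I$ such that $W\subseteq W\cup R$ contains $t$. Every point of $M_IX$ has a component in $X_{W\cup R}$, and by Lemma~\ref{lem:exists} some $i$ is redundant in it. Now apply Lemma~\ref{lem:filler}.
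\end{proof}

\subsection{An obstruction from wedges of spheres}

The converse rests on the next lemma. It is a variant of the familiar fact that Whitehead products prevent the cross effects of the identity functor of pointed spaces from vanishing.

\begin{lemma}\label{lem:wedge}
Let $I$ be a set with $r$ elements, and let $N\geq r+3$ be odd. Consider a cube of pointed spaces whose vertex at $R\subseteq I$ is a wedge of $p_R<\infty$ copies of $S^N$. If the largest of the numbers $p_R$ is positive and is attained only once, then the cube is not cartesian.
\end{lemma}

\begin{proof}
Put $q_w=w(N-1)+1$ for $w\geq1$. Hilton's theorem~\cite{Hilton} states that
\[
\pi_q\Bigl(\bigvee_pS^N\Bigr)\cong\bigoplus_{w\geq1}\pi_q(S^{q_w})^{\ell_w(p)},
\]
where the numbers $\ell_w(p)$ of basic products satisfy Witt's identity $\sum_{v\mid w}v\,\ell_v(p)=p^w$. Each $q_w$ is odd, so $\pi_q(S^{q_w})$ is finite for $q\neq q_w$, by Serre's theorem~\cite{Serre}. The rational homotopy of the wedge thus has dimension $\ell_w(p)$ in degree $q_w$, and it vanishes in the other degrees.

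The total fiber of a face of dimension $s\geq1$ is the fiber of a map between the total fibers of two faces of dimension $s-1$. By induction on $s$, its rational homotopy groups in degrees at least $2$ are finite-dimensional and are concentrated in the intervals $[q_w-s,q_w]$. Since $N\geq r+3$, the intervals $[q_w-r,q_w]$ lie in degrees at least $3$, and no two of them meet or are adjacent. So the rationalized long exact sequences of these fibrations restrict to a finite exact sequence on each interval. It follows that
\[
\chi_w(Z)=\sum_{q=q_w-r}^{q_w}(-1)^q\dim(\pi_qZ\otimes\mathbb Q)
\]
is additive on these fiber sequences. Its value on the total fiber of the cube is therefore $\pm\sum_R(-1)^{|R|}\ell_w(p_R)$.

If the cube is cartesian, this sum vanishes for all $w$. By Witt's identity, $\sum_R(-1)^{|R|}p_R^w=0$ for all $w\geq1$. For large $w$ this is impossible, since one term dominates.
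\end{proof}

\begin{lemma}\label{lem:test}
Let $j\colon\J\to\DDelta$ be any functor, let $P\to A$ be a map of presheaves, let $(V,I)$ have type $t$, and let $x\in(j_!A)_V$. Suppose that the fibers $P_R:=(j_!P)_{x|W\cup R}$ are finite sets, and that one of them is strictly larger than all the others. Then there is a map $A'\to A$ such that $j_!A'\to j_!A$ is not $t$-Segal.
\end{lemma}

\begin{proof}
Take $N\geq|I|+3$ odd. Let $A'=A\sqcup_P(S^N\times P)$, formed using the base point of $S^N$. The projection $S^N\times P\to P$ induces a retraction $A'\to A$. Both $j_!$ and passage to fibers preserve colimits, so
\[
(j_!A')_{x|W\cup R}\simeq{*}\sqcup_{P_R}(S^N\times P_R)\simeq\bigvee_{P_R}S^N .
\]
The cube of these fibers is pointed by the section $A\to A'$. It is not cartesian, by Lemma~\ref{lem:wedge}.
\end{proof}

\subsection{When \texorpdfstring{$j_!$}{j!} gives higher Segal spaces and maps}

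\begin{theorem}\label{thm:criterion}
Let $j\colon\J\to\DDelta$ be a functor from a small $\infty$-category, and let $t$ be a pattern. The following are equivalent.
\begin{enumerate}
\item[(a)] The functor $j_!$ sends every map to a $t$-Segal map.
\item[(b)] The functor $j$ takes values in injections, and no flat contains $t$.
\end{enumerate}
All $j_!A$ are $t$-Segal if and only if {\rm(b)} holds and $j_!(1)$ is $t$-Segal.
\end{theorem}

\begin{proof}
The last statement follows from the equivalence and \ref{relative}. That (b) implies (a) is Proposition~\ref{prop:suff}(1). Assuming that (b) fails, we produce the input for Lemma~\ref{lem:test}.

Suppose first that $j(f)$ is not injective for some $f\colon u\to v$. Choose $c\in j(v)$ with $e+1\geq2$ preimages. Take $P\to A$ to be $y(f)$, take any pair $(V,I)$ of type $t$, and let $x\colon V\to j(v)$ be constant at $c$. Then $P_R\cong\Hom(W\cup R,[e])$ has $\binom{|W|+|R|+e}{e}$ elements. This number is largest exactly for $R=I$.

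Suppose next that $j$ takes values in injections, and that a flat
\[
F=D_{z_1}\cap\dots\cap D_{z_e}\subseteq j(u)
\]
contains $t$. Choose $V\subseteq j(u)$ so that $W=V\cap F$ has word $t$ in $V$, and put $I=V\setminus W$. Let $T$ be the directed tree consisting of $e$ paths, shaped like the zigzags $z_\lambda$ and joined at their starting points. The zigzags define a functor $\tau$ from the free category on $T$ to $\J$. Put
\[
A=\colim\,(y\circ\tau),\qquad P=\sum_{\lambda=1}^e y(v_\lambda),
\]
where $v_\lambda$ is the end of $z_\lambda$, and let $P\to A$ be the canonical map.

For $U\in\DDelta$, the space $(j_!A)_U$ is the realization of a graph $T_U$. Its vertices are the pairs $(\nu,\phi)$ with $\nu$ a vertex of $T$ and $\phi\colon U\to j\tau(\nu)$. Each edge $\epsilon\colon\nu\to\nu'$ gives an edge from $(\nu,\phi)$ to $(\nu',j\tau(\epsilon)\phi)$. The maps $j\tau(\epsilon)$ are injective, so $T_U\to T$ is locally injective. Since $T$ is a tree, each component of $T_U$ maps isomorphically onto a subtree. In particular $(j_!A)_U$ is discrete.

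Let $x\in(j_!A)_V$ be given by the inclusion $V\to j(u)$ at the root. For $U\subseteq V$, the component of $x|U$ has one vertex over the end of the $\lambda$th path if $U\subseteq D_{z_\lambda}$, and none otherwise. As $W\subseteq F$, we get
\[
P_R\cong\{\lambda\mid R\subseteq D_{z_\lambda}\}.
\]
This set has $e$ elements for $R=\emptyset$. It has fewer for every other $R$, because $I$ is disjoint from $F$.
\end{proof}

\begin{blanko}{Width.}
From now on $j$ is the inclusion of a subcategory $\Dinert\subseteq\J\subseteq\DDelta$. We call the simplicial spaces $j_!A$ \emph{$\J$-free}. The \emph{width} of $\J$ is the supremum of the numbers of runs of its flats if $\J\subseteq\Dinj$, and it is $\infty$ otherwise. Images of maps in $\J$ are flats, so $\Dinert$ is the only category of width $1$.
\end{blanko}

\begin{theorem}\label{thm:width}
For $\Dinert\subseteq\J\subseteq\DDelta$ and $k\geq1$, the following are equivalent.
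\begin{enumerate}
\item[(1)] $\J$ has width at most $k$.
\item[(2)] Every $\J$-free simplicial space is lower $2k$-Segal.
\item[(3)] Every $\J$-free simplicial space is upper $2k$-Segal.
\item[(4)] Every $\J$-free simplicial space is lower $(2k+1)$-Segal.
\item[(5)] The functor $j_!$ sends every map to an upper $(2k-1)$-Segal map.
\end{enumerate}
For no $\J$ are all $\J$-free simplicial spaces lower $1$-Segal.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:criterion} for $t=1(01)^k$ gives the equivalence of (1) and (5). The patterns of (2), (3) and (4) have $t$ as a subsequence and have more zeros than $t$. So (1) implies each of them, by Proposition~\ref{prop:suff}(2).

Suppose that (1) fails. If $\J\not\subseteq\Dinj$, then (2)--(4) fail by Theorem~\ref{thm:criterion}. Otherwise some flat contains $t$. Its image under the inert map that adds a point at each end is a flat containing $0t0=0(10)^{k+1}$, and hence containing all three patterns. Again (2)--(4) fail by Theorem~\ref{thm:criterion}.

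Finally, $\{1\}\subseteq[2]$ is the image of an inert map and has word $010$. This gives the last statement in the same way.
\end{proof}

\section{Main theorem}

\subsection{Stable subcategories}

\begin{blanko}{Stability.}
Let $\Dinert\subseteq\J\subseteq\Dinj$, and call the images of the maps in $\J$ the \emph{$\J$-subsets}. We say that $\J$ is \emph{stable} if the preimage of a $\J$-subset under any injection is a $\J$-subset or is empty.

In that case the $\J$-subsets, together with the empty sets, are closed under images and preimages along maps in $\J$. They are also closed under intersections, since $\im f\cap F=f(f^{-1}F)$. Hence the nonempty flats are exactly the $\J$-subsets.
\end{blanko}

\begin{blanko}{Dense maps.}
Let $\J$ be stable. A map $\alpha\colon[m]\to[n]$ in $\DDelta$ is \emph{dense} if $\cl(\im\alpha)=[n]$. For $\J=\Dinert$ the dense maps are the active maps.
\end{blanko}

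\begin{lemma}\label{lem:dense}
Let $\J$ be stable. Every map in $\DDelta$ can be written in exactly one way as $f\alpha$, with $\alpha$ dense and $f\in\J$. Dense injections are closed under composition.
\end{lemma}

\begin{proof}
Let $\phi=f\alpha$ with $f\in\J$. By Lemma~\ref{lem:closure}, $\alpha$ is dense if and only if $\im f=\cl(\im\phi)$. There is exactly one $f\in\J$ with this image, and $\phi$ factors uniquely through it.

Let $\alpha$ and $\beta$ be dense injections, and let $F$ be a $\J$-subset containing $\im(\beta\alpha)$. By stability, $\beta^{-1}F$ is a $\J$-subset containing $\im\alpha$, so it is the whole domain of $\beta$. Thus $F$ contains $\im\beta$, and $F$ is the whole codomain.
\end{proof}

We do not claim that all dense maps compose. The factorizations above are generic factorizations in the sense of Weber~\cite{Weber}, which is enough for our purpose.

\begin{blanko}{The simplicial set $B_\J$.}\label{BJ}
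By Lemma~\ref{lem:dense}, the functor $\Hom([m],j(-))$ is the sum of the functors $\Hom_\J([n],-)$ over the dense maps $[m]\to[n]$. Hence
\begin{equation}\label{eq:sum}
(j_!A)_m\simeq\sum_{[m]\to[n]\text{ dense}}A_n .
\end{equation}
In particular $B_\J:=j_!(1)$ is the simplicial set whose $m$-simplices are the dense maps $\alpha$ out of $[m]$, and $\theta^*\alpha$ is the dense factor of $\alpha\theta$. If $\sigma$ is surjective, then $\sigma^*\alpha=\alpha\sigma$. So the nondegenerate simplices of $B_\J$ are the dense injections. For $\J=\Dinert$ this simplicial set is $B\N$ \cite[Lemma~2.3.1]{HK}.
\end{blanko}

\subsection{\texorpdfstring{$\J$}{J}-CULF maps}

Throughout this subsection $\J$ is stable.

\begin{blanko}{Definition.}\label{Jculf}
A simplicial map $Y\to X$ is \emph{$\J$-CULF} if it is conservative, and $Y_x\to Y_{\alpha^*x}$ is an equivalence for every dense injection $\alpha\colon[m]\to[n]$ and every nondegenerate $x\in X_n$.
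\end{blanko}

\begin{lemma}\label{lem:class}
\begin{enumerate}
\item[(1)] If $Y\to X$ is $\J$-CULF, then $Z\to Y$ is $\J$-CULF if and only if the composite $Z\to X$ is.
\item[(2)] The $\J$-CULF maps are closed under pullback along conservative maps, and in particular along monomorphisms.
\item[(3)] The $\Dinert$-CULF maps are the CULF maps.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The corresponding statement for conservative maps is the pasting lemma for pullbacks. Write $\vec X_n$ for the space of nondegenerate $n$-simplices. For a conservative map, $\vec Y_n$ is the preimage of $\vec X_n$. The second condition then says that $\alpha^*\colon\vec Y_n\to Y_m$ is the pullback of $\alpha^*\colon\vec X_n\to X_m$, and the pasting lemma applies again.

(2) Pullback does not change fibers, and conservative maps preserve nondegeneracy.

(3) A CULF map is $\Dinert$-CULF by definition. Conversely, let $Y\to X$ be $\Dinert$-CULF, let $\alpha$ be active, and let $x=\sigma^*x'$ with $\sigma$ surjective and $x'$ nondegenerate. Write $\sigma\alpha=\alpha'\sigma'$ with $\sigma'$ surjective and $\alpha'$ an active injection. The first map in $Y_{x'}\to Y_x\to Y_{\alpha^*x}$ is an equivalence. The composite is one too, since it also factors as $Y_{x'}\to Y_{\alpha'^*x'}\to Y_{\sigma'^*\alpha'^*x'}$. Hence so is the second map.
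\end{proof}

\begin{prop}\label{prop:slice}
The functor $\PrSh(\J)\to\PrSh(\DDelta)_{/B_\J}$ induced by $j_!$ is fully faithful. Its essential image consists of the $\J$-CULF maps.
\end{prop}

\begin{proof}
Write $B=B_\J$. A morphism $\alpha'\to\alpha$ in $\el(B)$ is a map $\theta$ such that $\alpha\theta=f\alpha'$ for some $f\in\J$, necessarily unique. Sending $\alpha$ to its codomain and $\theta$ to $f$ defines a functor $c\colon\el(B)\to\J$. It has a section $s$ with $s[n]=\id_{[n]}$. The morphisms $\alpha'\to s[n]$ are the maps $f\alpha'$ with $f\colon c(\alpha')\to[n]$ in $\J$. So $c$ is left adjoint to $s$, and $s$ is fully faithful. The unit at $\alpha\colon[m]\to[n]$ is the morphism $\alpha\to\id_{[n]}$ given by $\theta=\alpha$.

Identify $\PrSh(\DDelta)_{/B}$ with $\PrSh(\el B)$, by sending $X\to B$ to its presheaf of fibers. The forgetful functor becomes left Kan extension along the projection $\pi\colon\el(B)\to\DDelta$. Since $j=\pi s$, the functor in the statement becomes $s_!\simeq c^*$. This functor is fully faithful, and its essential image consists of the presheaves that invert the units. Thus $X\to B$ is in the essential image if and only if
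\begin{equation}\label{eq:unit}
X_{\id_{[n]}}\longrightarrow X_\alpha\ \text{ is an equivalence for every dense }\alpha\colon[m]\to[n].
\end{equation}

Suppose that $X\to B$ is $\J$-CULF. Write a dense map as $\alpha=\iota\sigma$, with $\sigma$ surjective and $\iota$ a dense injection. The simplex $\id_{[n]}$ is nondegenerate, so both maps in $X_{\id_{[n]}}\to X_\iota\to X_{\iota\sigma}$ are equivalences. This is \eqref{eq:unit}.

Conversely, $c$ sends the morphism $\theta^*\alpha\to\alpha$ to an identity whenever $\alpha\theta$ is dense. This is the case if $\theta$ is surjective. By Lemma~\ref{lem:dense} it is also the case if $\theta$ is a dense injection and $\alpha$ is nondegenerate. So every presheaf $c^*A$ corresponds to a $\J$-CULF map.
\end{proof}

\subsection{The equivalence and its converse}

Call a class $\mathcal R$ of simplicial maps \emph{admissible} if it contains the equivalences and is closed under composition and under pullback along monomorphisms. Let $\Seg_{2k}^{\mathcal R}$ be the $\infty$-category of $2k$-Segal spaces and maps in $\mathcal R$. For stable $\J$, the $\J$-CULF maps form an admissible class by Lemma~\ref{lem:class}, and we then write $\Seg_{2k}^\J$. In particular $\Seg_2^{\Dinert}=\Decomp$.

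\begin{theorem}\label{thm:main}
For $\Dinert\subseteq\J\subseteq\DDelta$ and $k\geq1$, the following are equivalent.
\begin{enumerate}
\item[(a)] $\J$ is stable, and the image of each map in $\J$ has at most $k$ runs.
\item[(b)] For some admissible class $\mathcal R$, the functor $j_!$ takes values in $\Seg_{2k}^{\mathcal R}$ and induces an equivalence $\PrSh(\J)\simeq(\Seg_{2k}^{\mathcal R})_{/j_!(1)}$.
\end{enumerate}
When these hold, one can take the class of $\J$-CULF maps, so that
\[
\PrSh(\J)\simeq(\Seg^{\J}_{2k})_{/B_\J}.
\]
\end{theorem}

\begin{cor}\label{cor:free}
Let $\J$ be stable of width at most $k$. The $\J$-free simplicial spaces are exactly the $2k$-Segal spaces that have a $\J$-CULF map to $B_\J$.
\end{cor}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Assume (a). The nonempty flats are the $\J$-subsets, so $\J$ has width at most $k$. By Lemma~\ref{lem:class}(1), the slice $(\Seg_{2k}^\J)_{/B_\J}$ is the full subcategory of $\PrSh(\DDelta)_{/B_\J}$ on the $\J$-CULF maps with $2k$-Segal domain. By Proposition~\ref{prop:slice}, the domain of any $\J$-CULF map to $B_\J$ is $\J$-free, and so it is $2k$-Segal by Theorem~\ref{thm:width}. The slice is therefore the essential image in Proposition~\ref{prop:slice}. This proves (b) and the last statement.

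Assume (b). By Theorem~\ref{thm:width}, $\J$ has width at most $k$. So it consists of injections whose images have at most $k$ runs, and it remains to prove stability.

Let $F\subseteq[n]$ be a $\J$-subset, let $\phi\colon[m]\to[n]$ be injective, and suppose that $G=\phi^{-1}F$ is nonempty. The inclusion $\Delta^F\to\Delta^n$ is $j_!$ of a map, so it lies in $\mathcal R$. Hence so does its pullback $\Delta^G\to\Delta^m$. Both simplices are $2k$-Segal, being $\J$-free. Using the canonical map $\Delta^m=j_!y[m]\to j_!(1)$, we may thus regard $\Delta^G\to\Delta^m$ as a morphism of the slice. By (b) it is equivalent over $\Delta^m$ to $j_!(g)$ for some $g\colon A\to y[m]$. By \eqref{eq:colim}, the image of $j_!(g)$ is a union of faces $\Delta^{G'}$, with each $G'$ a $\J$-subset of $[m]$. This union equals $\Delta^G$, so $G$ is one of the $G'$.
\end{proof}

\subsection{Full faithfulness}

\begin{lemma}\label{lem:unique}
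Let $\J$ be stable. For any simplicial space $X$, the space of $\J$-CULF maps $X\to B_\J$ is empty or contractible.
\end{lemma}

\begin{proof}
Since $B_\J$ is a simplicial set, the mapping space is discrete, and a map is determined by its values on nondegenerate simplices. Let $x\in X_m$ be nondegenerate. Say that $x$ \emph{extends along} a dense injection $\alpha\colon[m]\to[n]$ if $x\simeq\alpha^*x'$ for some nondegenerate $x'\in X_n$. This notion involves no map to $B_\J$.

Let $p\colon X\to B_\J$ be $\J$-CULF. As $p$ is conservative, $\alpha_0=p(x)$ is a dense injection $[m]\to[n_0]$. By \eqref{eq:unit}, $x$ extends along $\alpha_0$. If $x\simeq\alpha^*x'$ is any extension, then $\beta=p(x')$ is a dense injection, and $\alpha_0=\alpha^*\beta=\beta\alpha$ by Lemma~\ref{lem:dense}. So $n\leq n_0$, with equality only if $\alpha=\alpha_0$. Thus $p(x)$ is the unique dense injection with largest codomain along which $x$ extends, and it does not depend on $p$.
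\end{proof}

\begin{cor}\label{cor:ff}
If $\J$ is stable of width at most $k$, then $j_!\colon\PrSh(\J)\to\Seg_{2k}^\J$ is fully faithful.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:unique}, the object $B_\J$ is subterminal in $\Seg_{2k}^\J$. So the forgetful functor from its slice is fully faithful. Compose it with the equivalence of Theorem~\ref{thm:main}.
\end{proof}

\section{Miscellaneous results}

\subsection{The categories \texorpdfstring{$\DDelta_{a,b}$}{Delta(a,b)}}

\begin{blanko}{Definition.}
For $a,b\geq1$, let $\DDelta_{a,b}$ consist of the injections whose image $F$ has the following property: each point outside $F$ has fewer than $a$ elements of $F$ below it, or fewer than $b$ elements of $F$ above it. Equivalently, $F$ does not contain the word $1^a01^b$. Thus $\DDelta_{1,1}=\Dinert$.
\end{blanko}

\begin{prop}\label{prop:ab}
Put $k=a+b-1$.
\begin{enumerate}
\item[(1)] $\DDelta_{a,b}$ is a stable subcategory of width $k$.
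\item[(2)] It is generated by the cofaces $d^i\colon[n-1]\to[n]$ with $i<a$ or $i>n-b$.
\item[(3)] Every strictly larger subcategory of $\DDelta$ has width greater than $k$, and so generates a simplicial space that is not $2k$-Segal.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $G\subseteq F\subseteq[n]$. An occurrence of $1^a01^b$ in $G\subseteq[n]$ is an occurrence in $G\subseteq F$ if its zero lies in $F$, and an occurrence in $F\subseteq[n]$ otherwise. So $\DDelta_{a,b}$ is closed under composition. It contains the inert maps. It is stable because the word of a preimage under an injection is a subsequence of the original word.

A gap between two runs must directly follow one of the first $a-1$ elements of $F$, or directly precede one of the last $b-1$. So there are at most $k$ runs, and the word $1(01)^{k-1}$ attains this number.

(2) The listed cofaces are those lying in $\DDelta_{a,b}$. Let $F\subsetneq[n]$ be a $\DDelta_{a,b}$-subset. Let $q$ be the largest point outside $F$ with fewer than $a$ elements of $F$ below it. If there is none, let $q$ be the smallest point outside $F$. Adding $q$ does not change the number of elements below a missing point smaller than $q$, nor the number above a missing point larger than $q$. So $F+q$ is again a $\DDelta_{a,b}$-subset. The coface $F\to F+q$ is in $\DDelta_{a,b}$ by stability, and we conclude by induction.

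(3) Let $\J\supsetneq\DDelta_{a,b}$. We may assume $\J\subseteq\Dinj$. Then some $\J$-subset $F=\{f_1<\dots<f_r\}$ contains $1^a01^b$. The set $G=F\cup[f_a,f_{r-b+1}]$ is a $\DDelta_{a,b}$-subset. So $F\subseteq G$ is a flat of $\J$, by Lemma~\ref{lem:closure}. Its word is $1^aw1^b$, where $w$ contains a zero. Take its image under the map in $\DDelta_{a,b}$ that inserts a point after each of the first $a-1$ elements and before each of the last $b-1$ elements. This is a flat with word $(10)^{a-1}1w1(01)^{b-1}$, which has at least $k+1$ runs. The last clause follows from Theorem~\ref{thm:width}.
\end{proof}

\begin{cor}\label{cor:dichotomy}
If a stable category omits some coface $[k]\to[k+1]$, then it lies in a category $\DDelta_{a,b}$ with $a+b=k+1$, and it has width at most $k$. So Theorem~\ref{thm:main} applies, for suitable $k$, to every stable category other than $\Dinj$.
\end{cor}

\begin{proof}
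The omitted coface is inner, so its word is $1^a01^b$ with $a,b\geq1$ and $a+b=k+1$. By stability, no $\J$-subset contains this word.
\end{proof}

\begin{blanko}{The base.}\label{base}
For $\DDelta_{a,b}$, the closure of a set $S$ is obtained by adding the points that have at least $a$ elements of $S$ below them and at least $b$ above. So a map is dense exactly when its image includes the first $a$ and the last $b$ elements of the codomain. Record a dense map by its successive differences. The $m$-simplices of the base are then the tuples in $\N^m$ whose first $a-1$ and last $b-1$ nonzero entries equal $1$. A face is computed as in $B\N$, after which those entries are reset to $1$.
\end{blanko}

\subsection{The upper odd conditions}

By Theorem~\ref{thm:criterion}, all $\J$-free simplicial spaces are upper $(2k-1)$-Segal if and only if $\J$ has width at most $k$ and $j_!(1)$ is upper $(2k-1)$-Segal. For $k=1$ this never happens, since $\Delta^1$ is not upper $1$-Segal. For stable $\J$ and $k\geq2$ the condition can be made explicit.

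\begin{prop}\label{prop:odd}
Let $k\geq2$, and let $\J$ be stable of width at most $k$. Some $\J$-free simplicial space fails to be upper $(2k-1)$-Segal if and only if there is a pair $(V,I)$ of type $1(01)^k$ such that, for all distinct $i,i'\in I$, the coface $V-i-i'\to V-i$ lies in $\J$.
\end{prop}

\begin{proof}
Suppose there is such a pair. By stability and composition, all inclusions among the sets $W\cup R$ with $R\subsetneq I$ lie in $\J$. So the colimit of the simplices $\Delta^{W\cup R}$ is $\J$-free. This colimit is the union $\bigcup_{i\in I}\Delta^{V-i}\subseteq\Delta^V$, because for each simplex of the union there is a least $R$ such that it lies in $\Delta^{W\cup R}$. The faces $V-i$ form a compatible family. Its only filler in $\Delta^V$ is the identity, which is not in the union.

Conversely, suppose that the Segal map of $X=j_!A$ is not an equivalence for a pair $(V,I)$ of type $1(01)^k$. By Lemma~\ref{lem:filler} there is a point of $M_IX$ in which no $i$ is redundant. Its image in $M_IB_\J$ is a family of dense maps $\beta_R\colon W\cup R\to L_R$, for $R\subsetneq I$. The family is compatible with maps $L_R\to L_{R'}$ in $\J$, which we treat as inclusions. Put $L=L_\emptyset$; in each $L_R$ it is the closure of $\beta_R(W)$.

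Since $i$ is not redundant, $\beta_{\{i\}}(i)$ lies outside $L$, strictly between the elements $\beta_\emptyset(i^-)$ and $\beta_\emptyset(i^+)$ of $L$. It therefore lies in a slot $g_i$ between two consecutive elements of $L$, and the $k$ slots $g_i$ are distinct. If $i\in R$, then $L_R$ has a point in $g_i$. If $i\notin R$, it has none. Otherwise $L_{I-i}$ would have points in all $k$ slots, and the $\J$-subset $L\subseteq L_{I-i}$ would have more than $k$ runs.

Form $V'$ by inserting one point $i$ into each slot $g_i$ of $L$. Then $(V',I)$ has type $1(01)^k$. The order $V'-i$ embeds in $L_{I-i}$, by the inclusion on $L$ and by $\beta_{I-i}$ on $I-i$. The preimage of the $\J$-subset $L_{I-i-i'}$ under this embedding is $V'-i-i'$. By stability, $(V',I)$ is a pair as required.
\end{proof}

\begin{cor}\label{cor:abodd}
If $k=a+b-1\geq2$, then every $\DDelta_{a,b}$-free simplicial space is upper $(2k-1)$-Segal. Not all of them are lower $(2k-1)$-Segal.
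\end{cor}

\begin{proof}
A pair as in Proposition~\ref{prop:odd} would give, by stability, $k$ distinct inner cofaces $W\to W+i$ in $\DDelta_{a,b}$. But this category has at most $k-1$ inner cofaces with a given domain. The second claim is Theorem~\ref{thm:width}, applied with $k-1$ in place of $k$.
\end{proof}

\subsection{Remarks on sharpness}

\begin{blanko}{Presheaves of sets.}\label{sets}
Let $\J$ consist of the inert maps and the injections $f\colon[m]\to[n]$ with $f(m)-f(0)\leq2k-1$. This is a stable category of width $k$. It contains all inclusions between proper faces of $[2k]$, so their colimit $\partial\Delta^{2k}$ is $j_!A$ for some $A$. By \eqref{eq:sum}, $A$ is a presheaf of sets. Taking for $I$ the even or the odd elements of $[2k]$ shows that $\partial\Delta^{2k}$ is neither lower nor upper $(2k-1)$-Segal. Thus $2k$ is the best bound in terms of the width, even for sets.

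The presheaves constructed in Lemma~\ref{lem:test} are not discrete. We do not determine, for each individual $\J$, the best bound for presheaves of sets alone.
\end{blanko}

\begin{blanko}{Flats cannot be replaced by images.}
Fix $n$, and let $\J$ be generated by the inert maps and all cofaces $[n-1]\to[n]$. A composite involves at most one inner coface, so every image has at most two runs. But every subset of $[n]$ is a flat, so the width is greater than $n/2$. Without stability, a bound on the runs of the images therefore gives no bound on the Segal degree.
\end{blanko}

\section{Examples in combinatorics}

\subsection{Words and permutations}

\begin{blanko}{Marked words.}
Consider a set of nonempty words that is closed under deleting any one of the first $a$ or the last $b$ letters, as long as the result is nonempty. Let $A_n$ be its subset of words of length $n+1$. By Proposition~\ref{prop:ab}(2), this is a presheaf on $\DDelta_{a,b}$.

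By \eqref{eq:sum} and \ref{base}, an $m$-simplex of $j_!A$ is a word with a weakly increasing list of $m+1$ marked positions, including the first $a$ and the last $b$ positions. A face map removes one entry of the list. It then deletes each unmarked letter that has fewer than $a$ marked letters to its left or fewer than $b$ to its right. This simplicial set is $2(a+b-1)$-Segal. For $a=b=1$ and the set of all words, it is the decomposition space of nonempty words in \cite[\S5.1]{HK}.
\end{blanko}

\begin{blanko}{Vincular patterns and Baxter permutations.}
Permutations form a presheaf on $\Dinj$, with the permutations of $n+1$ letters in degree $n$. Restriction takes a subsequence and standardizes it. An occurrence of a vincular pattern~\cite{BS} is a subsequence in which certain letters are required to be adjacent. The maps in $\DDelta_{a,b}$ are exactly the possible positions of an occurrence when adjacency is waived in the first $a-1$ and the last $b-1$ places. So the permutations avoiding any set of such patterns form a presheaf on $\DDelta_{a,b}$.

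The Baxter permutations are those avoiding $2\text{-}41\text{-}3$ and $3\text{-}14\text{-}2$, where only the middle two letters must be adjacent. They form a presheaf $A$ on $\DDelta_{2,2}$. They are not closed under all deletions: $25314$ is a Baxter permutation, but deleting its middle letter gives $2413$. In $j_!A$ this missing face is adjoined freely, as the permutation $25314$ with its middle letter unmarked. The resulting simplicial set is $6$-Segal by Theorem~\ref{thm:width}, and upper $5$-Segal by Corollary~\ref{cor:abodd}. By Corollary~\ref{cor:ff}, it determines the presheaf of Baxter permutations.
\end{blanko}

\end{document}
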